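\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Sharp two-sided bounds for the volume spectrum of fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\to B^n$, $n\geq2$, be a Riemannian submersion of closed manifolds with connected fibers, and scale the fibers by a factor $\rho$. Chen and Gaspar bounded the widths of $E$ from above by the widths of $B$ times the largest fiber volume. We prove a matching lower bound. For minimal fibers it reads
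\[
\omega_p(B)-Cp\rho^{n-1}\leq \frac{\omega_p(E)}{\vol(\text{fiber})}\leq \omega_p(B),
\]
with $C$ independent of $p$ and $\rho$, and the error term has the optimal order. A weighted version holds for arbitrary fibers. If $3\leq n\leq 7$ and the metric of $B$ is generic or has positive Ricci curvature, then the upper bound is an equality for all sufficiently small $\rho$, depending on $p$. Examples show that equality can fail for all small $\rho$ when $n=2$, when the base is degenerate, or when the mean curvature of the fibers is not basic. For the Berger spheres we obtain $\omega_p(S^3_\tau)=2\pi^2\tau\lfloor\sqrt p\rfloor-O(p\tau^2)$, and the correction is exactly of order $\tau^2$ for $p=4$.
\end{abstract}

\maketitle

\section{Introduction}

The volume spectrum $\{\omega_p(M,g)\}_{p\geq1}$ of a closed Riemannian manifold, which goes back to Gromov \cite{Gr} and Guth \cite{Gu}, is a nonlinear counterpart of the spectrum of the Laplacian. It obeys a Weyl law \cite{LMN}, its terms are areas of minimal hypersurfaces, and it underlies the solution of Yau's conjecture \cite{MN17,So}. Few of its values are known. All widths of the round $S^2$ were found by Chodosh--Mantoulidis \cite{CM}, while in higher dimensions computations are confined to special metrics.

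For the Laplacian, bundles with small fibers are well understood. The eigenvalues converge to weighted eigenvalues of the base \cite{Fu}, and for totally geodesic fibers each of them eventually equals the corresponding eigenvalue of the base \cite{BB}. For the volume spectrum, Chen and Gaspar \cite[Theorem A]{CG} proved that a Riemannian submersion $\pi\colon(E,g_E)\to(B,g_B)$ satisfies
\begin{equation}\label{CG}
\omega_p(E,g_E)\leq\Big(\sup_{b\in B}\vol(\pi^{-1}(b))\Big)\,\omega_p(B,g_B).
\end{equation}
The closest subsequent work is that of Batista and Lima \cite{BL}. For principal circle bundles over surfaces with a connection metric, and for fixed $p$, they showed that the ratio of the two sides of \eqref{CG} tends to $1$ as the fibers shrink, without a rate. They also showed that \eqref{CG} is strict for the fourth width of every Berger sphere.

\medskip
In this paper we determine how far \eqref{CG} is from an equality, for arbitrary submersions. Throughout, $E$ and $B$ are closed and connected, $\dim B=n\geq2$, and the fibers $E_b=\pi^{-1}(b)$ are connected and have dimension $r\geq1$. (If the fibers are disconnected, one replaces $B$ by the finite cover that parametrizes their components.) Let $g^\rho$ be the metric obtained from $g_E$ by multiplying its vertical part by $\rho^2$, and put
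\[
V(b)=\vol_{g_E}(E_b),\qquad \hat g=V^{\frac2{n-1}}g_B,\qquad \bar\omega_p(\rho)=\rho^{-r}\omega_p(E,g^\rho).
\]
The $\hat g$-area of a hypersurface of $B$ is the integral of $V$ over it. Hence $\omega_p(B,\hat g)\leq(\sup V)\,\omega_p(B,g_B)$, with equality when $V$ is constant. In Subsection \ref{transport} we define a constant $\kappa\geq0$ that vanishes exactly when the mean curvature vector of the fibers is \emph{basic}, that is, the horizontal lift of a vector field on $B$. This is the case for minimal fibers and for warped products. Our first main result is:

\begin{mainthm}\label{A}
There is a constant $C$, depending only on the submersion, such that for all $p\geq1$ and all $\rho>0$,
\[
(1-\kappa^2\rho^2)\,\omega_p(B,\hat g)-Cp\rho^{n-1}\ \leq\ \bar\omega_p(\rho)\ \leq\ \omega_p(B,\hat g).
\]
\end{mainthm}

Since $\omega_p(B,\hat g)$ is comparable to $p^{1/n}$, the ratio $\bar\omega_p(\rho)/\omega_p(B,\hat g)$ tends to $1$ whenever $p\rho^n\to0$. We deduce Theorem \ref{A} from an estimate for the phase transition spectrum $c_\e(p;\cdot)$ that is uniform in $\e$.

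\begin{mainthm}\label{B}
Suppose that the fibers are minimal, so that $V$ is constant. There is a constant $C$, depending only on the submersion, such that for all $p\geq1$ and all $\rho,\e>0$,
\[
c_\e(p;B,g_B)-Cp\rho^{n-1}\ \leq\ \frac{c_\e(p;E,g^\rho)}{\rho^rV}\ \leq\ c_\e(p;B,g_B).
\]
The second inequality is an equality if $\rho\leq\e/C$.
\end{mainthm}

The second inequality is \cite[Theorem B]{CG}. The last assertion of Theorem \ref{B} says nothing in the limit $\e\to0$. Our next result shows that exact equality nevertheless holds for the widths.

\begin{mainthm}\label{C}
Suppose that $3\leq n\leq7$, that the mean curvature of the fibers is basic, and that $(B,\hat g)$ contains no degenerate stable minimal hypersurface. Then for every $p$ there is $\rho_p>0$ such that
\[
\omega_p(E,g^\rho)=\rho^r\,\omega_p(B,\hat g)\qquad\text{for all }\rho\in(0,\rho_p].
\]
\end{mainthm}

The hypothesis on $\hat g$ holds if $\Ric_{\hat g}>0$, and it holds for generic $\hat g$ by \cite{Wh1}. The dimension of the fibers is unrestricted. The following theorem shows that the error terms in Theorem \ref{A} and the last two hypotheses of Theorem \ref{C} are needed.

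\begin{mainthm}\label{D}
\begin{enumerate}
\item[(a)] For every submersion there is $C$ such that, for all $p$ and all $\rho\leq1$,
\[
\bar\omega_p(\rho)\leq C(p\rho^n)^{-\frac r{n(n+r)}}\,\omega_p(B,\hat g).
\]
In particular, if $p\rho^n$ is comparable to a large fixed constant, then $\omega_p(B,\hat g)-\bar\omega_p(\rho)$ is comparable to $p\rho^{n-1}$.
\item[(b)] For every $n\geq2$ there is a Riemannian submersion onto the round $S^n$, with fibers circles of equal length, such that $\bar\omega_1(\rho)\leq\omega_1(B,\hat g)-c\rho^2$ for some $c>0$ and all small $\rho$.
\item[(c)] For $3\leq n\leq7$ there is a Riemannian $n$-sphere $B$ such that $\omega_2(B\times F)<\vol(F)\,\omega_2(B)$ for every closed connected Riemannian manifold $F$ with $\dim F\geq n$.
\end{enumerate}
\end{mainthm}

Our first application concerns the Berger spheres $S^3_\tau$, whose Hopf fibers have length $2\pi\tau$. It makes both theorems of \cite{BL} quantitative for these spaces. It also shows that Theorem \ref{C} fails for $n=2$, where the rate in Theorem \ref{A} is optimal even for fixed $p$.

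\begin{maincor}\label{E}
There are $c,C>0$ such that, for all $p$ and $\tau$,
\[
2\pi^2\tau\lfloor\sqrt p\rfloor-Cp\tau^2\leq\omega_p(S^3_\tau)\leq2\pi^2\tau\lfloor\sqrt p\rfloor,
\]
and $\omega_4(S^3_\tau)\leq4\pi^2\tau-c\tau^2$ for all small $\tau$.
\end{maincor}

Over bases of higher dimension we obtain exact values. Write $F(\rho)=(F,\rho^2g_F)$.

\begin{maincor}\label{F}
Fix $p$, $3\leq n\leq7$, and a closed connected Riemannian manifold $F$. For all small $\rho$,
\[
\omega_p(S^n\times F(\rho))=\vol(F(\rho))\,\omega_p(S^n).
\]
In particular $\omega_p(S^3\times F(\rho))=2\pi^2\vol(F(\rho))$ for $p=5,6,7$. Likewise, the Berger spheres of dimensions $5$ and $7$ satisfy $\omega_p(S^{2m+1}_\tau)=2\pi\tau\,\omega_p(\mathbb{CP}^m)$, $m=2,3$, for all small $\tau$.
\end{maincor}

The proof of Theorem \ref{B} begins with a fiberwise symmetrization, in the spirit of \cite{MHH,Su,CG}. It turns sweepouts of $E$ into families of functions on $B\times S^N$ that are monotone along the sphere. The key observation is that the vertical energy of a monotone Allen--Cahn solution is bounded linearly by its Morse index. This bounds the derivative of the min-max value with respect to the size of the fibers, and we integrate that bound. For Theorem \ref{C} we replace the sphere by a flat torus, so that the collapse can be undone by passing to a cover.

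We do not know whether Theorem \ref{C} holds for $n\geq8$, and our proof gives no estimate for $\rho_p$.

\subsection*{Organization}
Section 2 collects background. Section 3 proves the upper bound in Theorem \ref{A} and reduces the lower bound to the case of minimal fibers. Section 4 proves Theorems \ref{B} and \ref{A}, Section 5 proves Theorem \ref{C}, and Section 6 proves Theorem \ref{D}. The applications are in Section 7.

\section{Preliminaries}

\subsection{Sweepouts and minimal hypersurfaces}
Let $\cX_p$ be the class of finite $p$-dimensional simplicial complexes $X$ with a free simplicial involution $x\mapsto-x$, such that the class in $H^1(X/\pm;\Z_2)$ of the double cover has nonzero $p$-th power. We work with mod $2$ cycles that are boundaries. A $p$-sweepout of $M$ can then be described as an $L^1$-continuous family $\{\Omega_x\}_{x\in X}$ of sets of finite perimeter, with $X\in\cX_p$ and $\Omega_{-x}=M\setminus\Omega_x$, whose perimeters in balls tend to zero uniformly with the radius. This notion does not depend on the metric. The width $\omega_p(M,g)$ is the infimum of $\sup_x\Per_g(\Omega_x)$ over all $p$-sweepouts.

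A minimal hypersurface of a $d$-manifold has \emph{optimal regularity} if it is the support of a stationary integral varifold and is smooth and embedded outside a closed set of dimension at most $d-8$. Index and stability refer to the regular part.

\begin{thm}[Li \cite{Li}]\label{Li}
If $\dim M\geq3$, then $\omega_p(M,g)$ is the mass of a stationary integral varifold whose support has optimal regularity and index at most $p$.
\end{thm}

We also use Allard's theorem and the following three results.

\begin{thm}\label{reg}
\begin{enumerate}
\item[(i)] \emph{(Schoen--Simon \cite{SS})} A varifold limit of two-sided stable minimal hypersurfaces with optimal regularity has optimal regularity. Near its regular points the convergence is smooth, with finitely many sheets.
\item[(ii)] \emph{(Wickramasekera \cite{Wi})} A stationary integral $(d-1)$-varifold in a $d$-manifold has optimal regularity if its regular part is stable and its singular set has zero $(d-2)$-dimensional measure.
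\item[(iii)] \emph{(White \cite{Wh2})} A stationary $(d-1)$-varifold supported in a smooth closed domain of a $d$-manifold does not touch the boundary at a strictly mean convex point.
\end{enumerate}
\end{thm}

For a connected closed embedded minimal hypersurface $\Gamma$, let $\lambda(\Gamma)$ be the lowest eigenvalue of $-\Delta_\Gamma-|A_\Gamma|^2-\Ric(\nu,\nu)$ acting on functions. If $\Gamma$ is one-sided, this is the lowest Jacobi eigenvalue of its two-sided double cover. We call $\Gamma$ \emph{degenerate stable} if $\lambda(\Gamma)=0$.

\subsection{The phase transition spectrum}
Fix a smooth even function $W$ that equals $\frac14(1-t^2)^2$ on $[-2,2]$, is convex on $[1,\infty)$, and has constant positive second derivative for large $t$. Then $W''$ is bounded, $W''\geq-1$, and $|W'|\leq1$ on $[-1,1]$. Put
\[
E_\e(u)=\int_M\frac\e2|\nabla u|^2+\frac{W(u)}\e .
\]
Gaspar and Guaraco \cite{GG} define $c_\e(p;M,g)$ by min-max of $E_\e$ over compact symmetric subsets of $W^{1,2}(M)$ of cohomological index at least $p+1$. By truncation, only $W|_{[-1,1]}$ matters. Approximating such a set by the nerve of a fine symmetric cover and passing to the $p$-skeleton gives the equivalent formula
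\[
c_\e(p;M,g)=\inf\Big\{\max_XE_\e\circ\Phi:\ X\in\cX_p,\ \Phi\colon X\to W^{1,2}(M)\text{ continuous and odd}\Big\}.
\]
There is no need to exclude the zero function, because small spheres around it show that $c_\e(p;M,g)\leq E_\e(0)$. With $\sigma=\int_{-1}^1\sqrt{W/2}$, we have
\begin{equation}\label{Dey}
\lim_{\e\to0}c_\e(p;M,g)=2\sigma\,\omega_p(M,g)
\end{equation}
by \cite[Theorem 6.1]{GG} and \cite[Theorem 1.2]{Dey}; see \cite[Section 2]{CM} for surfaces.

\subsection{Horizontal transport}\label{transport}
Let $\mu_b$ be the volume measure of $E_b$ normalized to have mass one, and let $\vec H$ be the mean curvature vector of the fibers for $g_E$. For $e\in T_bB$, denote by $\tilde e$ its horizontal lift along $E_b$, and set
\[
h_e=\langle\vec H,\tilde e\rangle-\int\langle\vec H,\tilde e\rangle\,d\mu_b .
\]
By the first variation formula, horizontal transport in the direction $e$ changes the normalized measure at the rate $-h_e\mu_b$. As in Moser's argument \cite{Mo}, solve $\Delta_{E_b}\psi_e=h_e$ and put $Z_e=\nabla^{E_b}\psi_e$. The field $Z_e$ is linear in $e$ and smooth in $b$, and transport along the lifts $\tilde e+Z_e$ preserves the measures $\mu_b$. We define
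\[
\kappa=\sup\{\|Z_e\|_{L^\infty}:\ e\in TB,\ |e|=1\}.
\]
Thus $\kappa=0$ if and only if $\vec H$ is basic.

\section{The upper bound and the reduction to minimal fibers}

For a covector $\xi$ on $E$, let $\xi_H(e)=\xi(\tilde e)$, and let $\xi_V$ be the restriction of $\xi$ to the fiber. We take norms with respect to $g_B$ and $g_E$. Relative to the measure $d\mu_b\,d\vol_{g_B}$, the functional $\rho^{-r}\Per_{g^\rho}$ is given by the following integrand in the conormal $\xi$:
\begin{equation}\label{density}
V\big(|\xi_H|^2+\rho^{-2}|\xi_V|^2\big)^{1/2}.
\end{equation}
In particular $\bar\omega_p(\rho)$ is nonincreasing and $\rho\,\bar\omega_p(\rho)$ is nondecreasing, so $\bar\omega_p$ is continuous.

\begin{lem}\label{upper}
$\bar\omega_p(\rho)\leq\omega_p(B,\hat g)$.
\end{lem}

\begin{proof}
We pull back sweepouts as in \cite{CG}, keeping track of the weight. By \eqref{density}, the $g^\rho$-perimeter of $\pi^{-1}(\Omega)$ over an open set $O\subset B$ equals $\rho^r\Per_{\hat g}(\Omega;O)$. The map $\Omega\mapsto\pi^{-1}(\Omega)$ is $L^1$-continuous and commutes with complements. Hence it takes $p$-sweepouts to $p$-sweepouts.
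\end{proof}

\begin{lem}\label{reduce}
There are a constant $A$ and a metric $g'$ on $E$ such that $\pi\colon(E,g')\to(B,\hat g)$ is a Riemannian submersion with minimal fibers of volume one, and
\[
(A\rho)^{-r}\omega_p\big(E,(g')^{A\rho}\big)\leq(1+\kappa^2\rho^2)\,\bar\omega_p(\rho)\qquad\text{for all $p$ and $\rho$.}
\]
\end{lem}

\begin{proof}
Let $g'$ have base metric $\hat g$, horizontal spaces $\{\tilde e+Z_e\}$, and fiber metrics $V^{-2/r}g_E|_{E_b}$. The volume measure of $E_b$ is now $\mu_b$, and horizontal transport preserves it. So the fibers are minimal. The integrand of $(A\rho)^{-r}\Per_{(g')^{A\rho}}$ is
\[
V\Big(|\xi_H+\xi_V\circ Z|^2+(A\rho)^{-2}V^{\frac2{n-1}+\frac2r}|\xi_V|^2\Big)^{1/2}.
\]
Take $A^2=2\max V^{\frac2{n-1}+\frac2r}$. By the Cauchy--Schwarz inequality,
\[
(|\xi_H|+\kappa|\xi_V|)^2\leq(1+2\kappa^2\rho^2)\big(|\xi_H|^2+\tfrac12\rho^{-2}|\xi_V|^2\big).
\]
So this integrand is at most $1+\kappa^2\rho^2$ times \eqref{density}.
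\end{proof}

\section{Lower bounds for the Allen--Cahn spectrum}

In this section the fibers are minimal, and $\e$ and $p$ are fixed. All maps defined on a complex $X$ are continuous.

\subsection{Symmetrization}
Fix $N\geq\max\{r,2\}$. Let $S\subset\R^{N+1}$ be the unit sphere with its uniform probability measure, and let $y_0$ be the first coordinate. On $\cH=W^{1,2}(B\times S)$ consider, for $s>0$,
\[
\cE_s(v)=\int_B\fint_S\Big(\frac\e2|\nabla^Bv|^2+\frac{W(v)}\e\Big)+sD(v),\qquad D(v)=\frac\e2\int_B\fint_S|\nabla^Sv|^2 .
\]
This is the normalized Allen--Cahn energy of the product of $B$ with a sphere of radius $s^{-1/2}$. Let $\cK\subset\cH$ be the closed cone of functions $v(b,y)=U(b,y_0)$ with $U$ nondecreasing in $y_0$. The involution $v\mapsto-v$ does not preserve $\cK$, so we use instead
\[
\iota v(b,y)=-v(b,-y).
\]
It is a linear isometry of $\cH$ that preserves $\cK$, $D$ and $\cE_s$. Call $\Phi\colon X\to\cH$ \emph{equivariant} if $\Phi(-x)=\iota\Phi(x)$, and define
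\[
f(s)=\inf\Big\{\max_X\cE_s\circ\Phi:\ X\in\cX_p,\ \Phi\colon X\to\cH\text{ equivariant}\Big\}.
\]

\begin{lem}\label{symm}
\begin{enumerate}
\item[(a)] There is $A_0$, depending only on the submersion and on $N$, such that
\[
f\big((A_0\rho)^{-2}\big)\leq\frac{c_\e(p;E,g^\rho)}{\rho^rV}\qquad\text{for all }\rho>0.
\]
\item[(b)] The infimum defining $f(s)$ does not change if $\Phi$ is required to take values in $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in L^2(E)$, let $u^*(b,\cdot)$ be the nondecreasing function of $y_0$ that has the same distribution on $S$ as $u|_{E_b}$ has under $\mu_b$. On each fiber, this rearrangement contracts all $L^q$ distances and preserves the integral of $W$. Moreover $(-u)^*=\iota(u^*)$.

Let $I_b$ and $I_S$ be the isoperimetric profiles of $(E_b,g_E)$ and $S$, with volume and perimeter divided by the total volume. The fibers are uniformly bi-Lipschitz to one closed connected $r$-manifold. Hence
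\[
I_b(m)\geq c\min\{m,1-m\}^{1-1/r},\qquad\text{while}\qquad I_S(m)\leq C\min\{m,1-m\}^{1-1/N}.
\]
Since $N\geq r$, we have $I_S\leq A_0I_b$ for some $A_0$ and all $b$. We claim that, for $s=(A_0\rho)^{-2}$ and $u\in W^{1,2}(E)$,
\begin{equation}\label{PS}
\cE_s(u^*)\leq(\rho^rV)^{-1}E_\e(u;g^\rho).
\end{equation}

By density and lower semicontinuity we may assume that $u$ is smooth. In the vertical directions, the P\'olya--Szeg\H o principle in the form of \cite{BM} gives
\[
\fint_S|\nabla^Su^*|^2=\int_0^1I_S^2\,(Q')^2\leq A_0^2\int_0^1I_b^2\,(Q')^2\leq A_0^2\int|\nabla^{E_b}u|^2\,d\mu_b,
\]
where $Q$ is the quantile function of $u|_{E_b}$. For the horizontal directions, let $\gamma$ be a curve with $\gamma(0)=b$ and $\gamma'(0)=e$. The horizontal transport $\tau_t\colon E_b\to E_{\gamma(t)}$ preserves measure, so
\[
\|u^*(\gamma(t),\cdot)-u^*(b,\cdot)\|_{L^q(S)}\leq\|u\circ\tau_t-u\|_{L^q(\mu_b)}.
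\]
The case $q=\infty$ shows that $u^*$ is Lipschitz in $b$. The case $q=2$ gives $\fint_S|\partial_eu^*|^2\leq\int|du(\tilde e)|^2\,d\mu_b$ for almost every $b$. Summing over an orthonormal basis proves \eqref{PS}.

If $\Phi\colon X\to W^{1,2}(E)$ is odd, then $x\mapsto\Phi(x)^*$ is equivariant, bounded in $\cH$, and continuous in $L^2$. To obtain continuity in $\cH$, put $\Psi(x)=e^{t(\Delta_B+\Delta_S)}\Phi(x)^*$. The heat flow commutes with $\iota$ and does not increase either Dirichlet integral. It moves $\Phi(x)^*$ by $O(\sqrt t)$ in $L^2$, uniformly in $x$, so the potential term changes by $O(\sqrt t)$.

The heat flow also preserves $\cK$. Indeed, a function lies in $\cK$ if and only if $v(b,y)\geq v(b,Ry)$ whenever $R$ is a reflection and $y$ lies on the same side of its mirror as the pole $y_0=1$. These inequalities persist by the maximum principle on hemispheres. Letting $t\to0$ proves (a).

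The same construction applies to the bundle $B\times S\to B$, with $A_0=1$. Since $(\iota v)^*=\iota(v^*)$, it proves (b).
\end{proof}

\subsection{The index of monotone solutions}
The next lemma is the main estimate. The test functions in its proof are of the type used by Sternberg--Zumbrun \cite{SZ}.

\begin{lem}\label{index}
There is $C_1=C_1(B,g_B,N)$ such that every critical point $v\in\cK$ of $\cE_s$ satisfies
\[
D(v)\leq C_1\,s^{-\frac{n+1}2}\ind(v),
\]
where $\ind(v)$ is the Morse index of $v$ in $\cH$.
\end{lem}

\begin{proof}
Put $\delta=s^{-1/2}$, $\Delta_s=\Delta_B+s\Delta_S$ and $w=|\nabla^Sv|$. The function $v$ is a smooth solution of $\Delta_sv=\e^{-2}W'(v)$, and $|v|\leq1$ by the maximum principle. Bochner's formula on $S$ gives
\begin{equation}\label{Bochner}
\tfrac12\Delta_sw^2=|\nabla^B\nabla^Sv|^2+s|\nabla^S\nabla^Sv|^2+\big(s(N-1)+\e^{-2}W''(v)\big)w^2 .
\end{equation}
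Hence $P=sw^2+2\e^{-2}v^2$ satisfies $\frac12\Delta_sP\geq\e^{-2}(sw^2-2\e^{-2})$. At a maximum of $P$ we get $sw^2\leq2\e^{-2}$. Therefore $P\leq4\e^{-2}$ and $w\leq2\delta/\e$ everywhere.

Since $v\in\cK$ and $|v|\leq1$, the coarea formula gives $\fint_Sw\leq C_N:=2I_S(\frac12)$ for every $b$. Thus the function $m(b)=\frac\e2\fint_Sw^2$ satisfies
\begin{equation}\label{m}
0\leq m\leq C_N\delta,\qquad\int_Bm=D(v).
\end{equation}

Let $\phi$ be a Lipschitz function on $B$. Multiply \eqref{Bochner} by $\phi^2$, integrate by parts, and use Kato's inequality and $N\geq2$. This gives
\[
\cE_s''(v)(\phi w,\phi w)\leq2q(\phi),\qquad q(\phi):=\int_B\big(|\nabla\phi|^2-\delta^{-2}\phi^2\big)\,m .
\]

There is $K=K(B,g_B)$ with the following property. For every $\ell>0$ there are Lipschitz functions $\phi_i$ on $B$ with $\sum\phi_i^2=1$ and $\sum|\nabla\phi_i|^2\leq K\ell^{-2}$, such that each support has volume at most $K\ell^n$ and meets at most $K$ supports, itself included. To construct them, normalize cutoff functions centered on a maximal $\ell$-separated set.

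Choose $\ell^2=2K\delta^2$. By \eqref{m},
\[
\sum_iq(\phi_i)\leq-\tfrac12\delta^{-2}D(v),\qquad q(\phi_i)\geq-\delta^{-2}\,C_N\delta\,K\ell^n .
\]
So $q(\phi_i)<0$ for at least $D(v)/(2C_NK\delta\ell^n)$ values of $i$. At least a fraction $1/K$ of these $\phi_i$ can be chosen with pairwise disjoint supports, and $\cE_s''(v)$ is negative definite on the span of the corresponding functions $\phi_iw$. Since $\delta\ell^n=(2K)^{n/2}\delta^{n+1}$, the lemma follows.
\end{proof}

\subsection{The derivative of the min-max value}
We combine Struwe's monotonicity trick \cite{St} with the principle that $p$-parameter families can avoid critical points of index greater than $p$; compare \cite{FG}. We prove the version of this principle that we need.

The functional $\cE_s$ is of class $C^2$ on $\cH$ and has bounded Hessian. It is coercive, and its gradient is a linear isomorphism plus a compact map, so it satisfies the Palais--Smale condition.

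\begin{lem}\label{deform}
Let $\cE=\cE_s$ and $c\in\R$. Let $Y\subset\cH$ be closed and $\iota$-invariant, and suppose that every critical point in $Y$ at level $c$ has index greater than $p$. Then there is $\theta>0$ with the following property. For every $X\in\cX_p$, every equivariant $\Phi\colon X\to\cH$ and every $\eta>0$, there is an equivariant $\Phi'$ such that $\cE\circ\Phi'\leq\cE\circ\Phi+\eta$ on $X$, and
\[
\cE(\Phi'(x))\leq\cE(\Phi(x))+\eta-\theta\qquad\text{if }\ \Phi(x)\in Y\text{ and }|\cE(\Phi(x))-c|\leq\theta .
\]
\end{lem}

\begin{proof}
Regard the Hessian as a self-adjoint operator $T(v)$ on $\cH$, and put $L=\sup_v\|T(v)\|$. The set $Z$ of critical points in $Y$ at level $c$ is compact. Hence there are $\gamma,d>0$ such that, whenever $z\in Z$ and $\|v-z\|\leq3d$, we have $\|T(v)-T(z)\|\leq\gamma/2$ and $T(v)\leq-3\gamma$ on some subspace of dimension $p+1$.

For such $v$, let $P(v)$ be the positive part of the operator $-2\gamma-T(v)$. It depends continuously and equivariantly on $v$, it has rank at least $p+1$, and $T(v)\leq-2\gamma$ on its range. By the Palais--Smale condition there is $\beta>0$ such that
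\[
\|\nabla\cE\|\geq\beta\quad\text{on}\quad\{v\in Y:\ |\cE(v)-c|\leq\beta,\ \dist(v,Z)\geq d\}.
\]
Put $t=\min\{1,d,\beta/(2L)\}$ and $\theta=\min\{\beta,\gamma t^2/2,\beta^2/(8L)\}$.

Let $X_0=\{x:\dist(\Phi(x),Z)\leq2d\}$. We claim that there is an equivariant $G\colon X\to\cH$ with $\|G-\nabla\cE\circ\Phi\|\leq\eta$ and $P(\Phi(x))G(x)\neq0$ on $X_0$. Each point of $X_0$ has a compact polyhedral neighborhood $O$, disjoint from $-O$, and vectors $e_0,\dots,e_p$ such that the $P(\Phi(x))e_i$ are linearly independent for $x\in O$. Since $\dim O\leq p$, the map
\[
x\mapsto\big(\langle P(\Phi(x))e_i,G(x)\rangle\big)_{i}\in\R^{p+1}
\]
can be made nowhere zero on $O$ by an arbitrarily small change of $G$. We extend this change equivariantly to $X$. Thus the condition that $P(\Phi)G$ has no zero on $O$ is open and dense in $G$. Finitely many sets $O$ cover $X_0$, which proves the claim.

On $X_0$ put $\xi=-P(\Phi)G/\|P(\Phi)G\|$. Since $P\geq0$, we have
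\[
\langle\nabla\cE(\Phi),\xi\rangle\leq\eta,\qquad\langle T(\Phi)\xi,\xi\rangle\leq-2\gamma .
\]
Let $\chi\colon X\to[0,1]$ be a continuous function of $\dist(\Phi(x),Z)$ that equals $1$ where this distance is at most $d$ and vanishes where it is at least $2d$. (If $Z$ is empty, take $\chi=0$.) Define
\[
\Phi_1=\Phi+t\chi\xi,\qquad\Phi'=\Phi_1-L^{-1}\nabla\cE(\Phi_1).
\]
Taylor's formula gives
\[
\cE(\Phi')\leq\cE(\Phi)+\eta-\tfrac12\gamma t^2\chi^2-\tfrac1{2L}\|\nabla\cE(\Phi_1)\|^2 .
\]
If $\Phi(x)\in Y$ and $|\cE(\Phi(x))-c|\leq\theta$, then either $\chi(x)=1$ or $\|\nabla\cE(\Phi_1(x))\|\geq\beta-Lt\geq\beta/2$. In both cases the negative terms add up to at most $-\theta$.
\end{proof}

\begin{prop}\label{model}
For all $s>0$,
\[
f(s)\geq c_\e(p;B,g_B)-\frac{4C_1}{n-1}\,p\,s^{-\frac{n-1}2}.
\]
If $s\geq\e^{-2}$, then $f(s)\geq c_\e(p;B,g_B)$.
\end{prop}

\begin{proof}
Let $\bar v=\fint_Sv$. Since $W''\geq-1$, the Poincar\'e inequality on $S$ gives
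\[
\fint_SW(v)\geq W(\bar v)-\frac12\fint_S|v-\bar v|^2\geq W(\bar v)-\frac12\fint_S|\nabla^Sv|^2 .
\]
Hence $\cE_s(v)\geq E_\e(\bar v)$ for $s\geq\e^{-2}$. Averaging takes equivariant maps to odd maps, so the second assertion follows.

For $s'<s$ we have $\cE_{s'}\leq\cE_s\leq(s/s')\cE_{s'}$, so $f$ is locally Lipschitz. We show that, at every point of differentiability,
\begin{equation}\label{derivative}
f'(s)\leq\Lambda:=2C_1p\,s^{-\frac{n+1}2}.
\end{equation}
The first assertion then follows by integrating from $s$ to $\max\{s,\e^{-2}\}$.

Suppose that $f'(s)>\Lambda+2a$ for some $a>0$. Put $c=f(s)$ and $Y=\{v\in\cK:D(v)\geq\Lambda\}$. By Lemma \ref{index}, the critical points of $\cE_s$ in $Y$ have index at least $2p$. Let $\theta$ be given by Lemma \ref{deform}.

Choose $h\in(0,s/2)$ so small that $f(s-h)<c-(\Lambda+2a)h$ and $(2c/s+a)h<\theta$. By Lemma \ref{symm}(b) there is an equivariant $\Phi\colon X\to\cK$ with
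\[
\cE_{s-h}\circ\Phi\leq c-(\Lambda+2a)h .
\]
In particular $D\circ\Phi\leq2c/s$. Since $\cE_s=\cE_{s-h}+hD$, we obtain
\[
\cE_s(\Phi(x))\leq c-2ah\quad\text{if }\Phi(x)\notin Y,\qquad\cE_s(\Phi(x))\leq c+2ch/s\quad\text{if }\Phi(x)\in Y.
\]
Lemma \ref{deform} with $\eta=ah$ now gives an equivariant $\Phi'$ with $\cE_s\circ\Phi'<c$ on all of $X$. This contradicts the definition of $f(s)$ and proves \eqref{derivative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The upper bound follows from $E_\e(u\circ\pi;g^\rho)=\rho^rV\,E_\e(u;g_B)$. The other assertions follow from Lemma \ref{symm}(a) and Proposition \ref{model} with $N=\max\{r,2\}$. The constants $A_0$ and $C_1$ then do not depend on $p$, $\rho$ or $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The upper bound is Lemma \ref{upper}. Apply Theorem \ref{B} to the metric $g'$ of Lemma \ref{reduce}, and let $\e\to0$ using \eqref{Dey}. This gives
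\[
\omega_p(B,\hat g)-Cp\rho^{n-1}\leq(1+\kappa^2\rho^2)\,\bar\omega_p(\rho),
\]
which implies the lower bound.
\end{proof}

\section{Equality for small fibers}

Fix $p$, let $N=\max\{r,p,2\}$, and write $T_\ell=\R^N/\ell\Z^N$.

\begin{lem}\label{torus}
If the fibers are minimal, there is $A_1$ such that, for all $\rho>0$ and $\ell=A_1\rho$,
\[
\ell^{-N}\omega_p(B\times T_\ell)\leq(\rho^rV)^{-1}\omega_p(E,g^\rho).
\]
\end{lem}

\begin{proof}
We first construct a Lipschitz map $\Theta\colon T_1\to S$ that pushes Lebesgue measure to the uniform measure. By \cite{GHKR}, there is a bi-Lipschitz map with constant Jacobian from the cube $[0,\frac12]^N$ onto a ball. Composing it with the radial equal-area map gives such a map $\vartheta$ onto a hemisphere of $S$, which sends the boundary of the cube to the equator. Let $R$ be the reflection in this equator. For $z\in[-\frac12,\frac12]^N$ with $k$ negative coordinates, set $\Theta(z)=R^k\vartheta(|z_1|,\dots,|z_N|)$.

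Let $s=(A_0\rho)^{-2}$ and $A_1=A_0\operatorname{Lip}(\Theta)$. Let $\Psi\colon X\to\cK$ be equivariant, with $\Psi(x)(b,y)=U_x(b,y_0)$. Since $\dim X\leq N$, there is an odd map $\zeta\colon X\to S$. Define
\[
u_x(b,z)=U_x\big(b,\langle\zeta(x),\Theta(z/\ell)\rangle\big)\qquad\text{on }B\times T_\ell .
\]
Thus $u_x$ is obtained by rotating $\Psi(x)$ and composing with a measure-preserving Lipschitz map. Hence $x\mapsto u_x$ is continuous in $W^{1,2}$, and $\ell^{-N}E_\e(u_x)\leq\cE_s(\Psi(x))$. The identity $U_{-x}(b,t)=-U_x(b,-t)$ gives $u_{-x}=-u_x$. By Lemma \ref{symm},
\[
\ell^{-N}c_\e(p;B\times T_\ell)\leq f(s)\leq(\rho^rV)^{-1}c_\e(p;E,g^\rho).
\]
Now let $\e\to0$.
\end{proof}

The next proof adapts the compactness argument of Sharp \cite{Sh}. In our setting the index may concentrate along entire fibers.

\begin{prop}\label{vertical}
Suppose that $3\leq n\leq7$ and that $B$ contains no degenerate stable minimal hypersurface. For every $\Lambda$ there is $\ell_0>0$ with the following property. If $\ell\leq\ell_0$, then every minimal hypersurface $\Sigma\subset B\times T_\ell$ with optimal regularity, index at most $p$ and area at most $\Lambda\ell^N$ has the form $\Gamma\times T_\ell$, with $\Gamma\subset B$ a smooth closed embedded minimal hypersurface.
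\end{prop}

\begin{proof}
Let $\Sigma_j\subset B\times T_{\ell_j}$ be such hypersurfaces, with $\ell_j\to0$. It suffices to show that a subsequence has the stated form. Let $\tilde\Sigma_j\subset B\times\R^N$ be the lifts, taken with multiplicity one. Their areas are locally uniformly bounded, so a subsequence converges to a stationary integral varifold. The lattices $\ell_j\Z^N$ become dense, so the limit is invariant under all translations, and its support is a product $\Gamma\times\R^N$. By the monotonicity formula, $\Sigma_j$ eventually lies over any given neighborhood of $\Gamma$.

\smallskip
\emph{Step 1: stability lifts.} Fix a finite cover of $B$ by open balls $B_\alpha$, and call an open set \emph{small} if it lies in one of them. The union of the coordinate circles in a given direction that meet $\Sigma_j$ has volume at most $\Lambda\ell_j^{N+1}$. For large $j$ this is less than $\vol(B_\alpha\times T_{\ell_j})$. So in each direction some coordinate circle over $B_\alpha$ misses $\Sigma_j$. These circles generate the first homology of $(B_\alpha\times T_{\ell_j})\setminus\operatorname{sing}\Sigma_j$, because the singular set has codimension greater than two. Hence every loop there has even intersection number with $\Sigma_j$, and $\Sigma_j$ is two-sided over $B_\alpha$.

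If $\Sigma_j$ is stable over a small set $O$, then so is $\tilde\Sigma_j$. Indeed, for a test function $\phi$ on $\tilde\Sigma_j$, the function $\bar\phi=(\sum_k\phi(\cdot+k)^2)^{1/2}$, with $k$ ranging over $\ell_j\Z^N$, descends to $\Sigma_j$. It satisfies $|\nabla\bar\phi|^2\leq\sum_k|\nabla\phi(\cdot+k)|^2$, so the stability inequality for $\bar\phi$ implies that for $\phi$. By the index bound we conclude:
\begin{equation}\label{pigeon}
\text{among any $p+1$ disjoint small sets, there is one over which $\tilde\Sigma_j$ is stable.}
\end{equation}

\smallskip
\emph{Step 2: $\Gamma$ is smooth.} Fix a countable base of small balls. After passing to a subsequence, $\tilde\Sigma_j$ is eventually stable or eventually unstable over each of them. By \eqref{pigeon}, there is a set $P\subset B$ of at most $p$ points such that every other point has a neighborhood over which $\tilde\Sigma_j$ is eventually stable.

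By Theorem \ref{reg}(i), the singular set of $\Gamma\times\R^N$ over $B\setminus P$ has dimension at most $n+N-8<N$. It is translation invariant, hence empty. So the convergence over $B\setminus P$ is smooth, with multiplicity.

Let $b\in P$. If $\Gamma\times\R^N$ were unstable over every punctured ball centered at $b$, it would be unstable over $p+1$ disjoint small annuli. By smooth convergence this contradicts \eqref{pigeon}. So it is stable over some punctured ball. Since $n\geq3$, the set $\{b\}\times\R^N$ has zero $(n+N-2)$-dimensional measure. Theorem \ref{reg}(ii) and translation invariance show that $\Gamma$ is smooth at $b$.

We now treat the components of $\Gamma$ separately. So we assume that $\Gamma$ is connected and keep only the part of $\Sigma_j$ near it. By hypothesis $\lambda(\Gamma)\neq0$.

\smallskip
\emph{Step 3: the case $\lambda(\Gamma)>0$.} Let $\varphi>0$ be the lowest eigenfunction. For small $t>0$, the tubular neighborhood of $\Gamma$ of variable radius $t\varphi$ has boundary mean curvature $t\lambda(\Gamma)\varphi+O(t^2)>0$. Its product with $T_{\ell_j}$ is also strictly mean convex. By Theorem \ref{reg}(iii), the smallest of these products that contains $\Sigma_j$ cannot have $t>0$. Hence $\Sigma_j\subset\Gamma\times T_{\ell_j}$, and equality holds by the constancy theorem.

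\smallskip
\emph{Step 4: the case $\lambda(\Gamma)<0$.} Suppose that the multiplicity of the limit is at least two. Over compact subsets of $\Gamma\setminus P$, the distance between the two outermost sheets of $\tilde\Sigma_j$ along the normal lines is a positive $\ell_j\Z^N$-periodic function. It solves a linear elliptic equation that converges to the Jacobi equation.

Since $\Gamma\setminus P$ is connected, the Harnack inequality shows that, after normalization, these functions subconverge to a positive Jacobi field. The limit is translation invariant, so it is a positive Jacobi field on $\Gamma\setminus P$. Thus the stability inequality holds for all functions in $C_c^\infty(\Gamma\setminus P)$. These are dense in $W^{1,2}(\Gamma)$ because $\dim\Gamma\geq2$. This contradicts $\lambda(\Gamma)<0$.

So the multiplicity is one. By Allard's theorem, $\Sigma_j$ is the normal graph of a function $u_j$ over $\Gamma\times T_{\ell_j}$, with $u_j\to0$ smoothly. Here we pass to the double cover if $\Gamma$ is one-sided. The minimal surface equation for $u_j$ is invariant under translations in $z$. Hence $\psi=\partial_{z_i}u_j$ solves a linear equation in divergence form with uniformly bounded and uniformly elliptic coefficients, and $\int|\nabla\psi|^2\leq C\int\psi^2$.

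On the other hand, $\psi$ has mean zero on every $z_i$-circle, so $\int|\nabla\psi|^2\geq(2\pi/\ell_j)^2\int\psi^2$. For large $j$ this forces $\psi=0$. Thus $u_j$ does not depend on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\kappa=0$, Lemmas \ref{upper} and \ref{reduce} allow us to assume that the fibers are minimal of volume one and that $g_B=\hat g$. By Lemma \ref{torus}, it suffices to show that
\[
J(\ell):=\ell^{-N}\omega_p(B\times T_\ell)
\]
equals $\omega_p(B)$ for small $\ell$.

The function $J$ is continuous. By Theorem \ref{A}, $J\leq\omega_p(B)$ and $J(\ell)\to\omega_p(B)$ as $\ell\to0$. By Theorem \ref{Li} and Proposition \ref{vertical}, the values of $J$ on $(0,\ell_0]$ lie in the set $\mathcal A$ of finite sums $\sum m_i\area(\Gamma_i)$, where the $m_i$ are positive integers and the $\Gamma_i\subset B$ are disjoint closed embedded minimal hypersurfaces.

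The set $\mathcal A$ has measure zero. Indeed, fix the $m_i$ and the $\Gamma_i$. By Lyapunov--Schmidt reduction, the weighted areas of all smoothly nearby minimal hypersurfaces are critical values of one $C^\infty$ function on a finite-dimensional ball. They form a null set by Sard's theorem. Countably many such neighborhoods cover all closed embedded minimal hypersurfaces.

A continuous function on an interval with values in a null set is constant. Hence $J=\omega_p(B)$ on $(0,\ell_0]$.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{D}(a)]
Z. Wang \cite{Wa} proved that every closed $d$-manifold satisfies
\[
\omega_p(M,g)\leq C(d)\vol(M,g)^{\frac{d-1}d}\max\{p,\mathrm{MCV}(M,g)\}^{\frac1d},
\]
where $\mathrm{MCV}$ is the infimum of the volumes of conformal metrics with $\Ric\geq-(d-1)$.

In bundle charts with the base coordinates dilated by $\rho^{-1}$, the metrics $\rho^{-2}g^\rho$, $\rho\leq1$, are uniformly positive and have uniformly bounded derivatives. Their curvature is therefore bounded, and $\mathrm{MCV}(E,g^\rho)\leq C\rho^{-n}$. For $p\rho^n\geq1$ we obtain
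\[
\bar\omega_p(\rho)\leq C\rho^{-1}(p\rho^n)^{\frac1{n+r}}.
\]
By the Weyl law \cite{LMN}, $\omega_p(B,\hat g)$ is comparable to $p^{1/n}=\rho^{-1}(p\rho^n)^{1/n}$. Dividing proves the inequality for $p\rho^n\geq1$. For $p\rho^n\leq1$ it follows from Lemma \ref{upper}.

If $p\rho^n$ is comparable to a large constant, then $\bar\omega_p(\rho)\leq\frac12\omega_p(B,\hat g)$, and $p^{1/n}$ is comparable to $p\rho^{n-1}$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(b)]
Let $x_0$ be the height function on $S^n$. Give $S^n\times S^1$ the metric $g_{S^n}+(1+\frac12x_0\cos\theta)^2d\theta^2$. Then $V=2\pi$ and $\omega_1(B,\hat g)=2\pi|S^{n-1}|$.

Let $\chi$ be a cutoff function that is supported in $(-\frac12,\frac12)$ and equals $1$ near $0$. Consider the sweepout $\{x_0<z_t(\theta)\}$, $t\in[-1,1]$, where
\[
z_t(\theta)=t-\eta\rho^2\chi(t)\cos\theta,\qquad 0<\eta\leq1 .
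\]
With $G(z)=(1-z^2)^{(n-1)/2}$, the $g^\rho$-area of the slice divided by $2\pi\rho|S^{n-1}|$ is
\[
\fint G(z_t)\Big((1+\tfrac12z_t\cos\theta)^2+\frac{(\partial_\theta z_t)^2}{\rho^2(1-z_t^2)}\Big)^{1/2}d\theta=G(t)-\frac{\eta\rho^2}4\chi(t)\,\big(tG(t)\big)'+O(\eta^2\rho^2).
\]
On a fixed neighborhood of $t=0$ this is at most $1-\eta\rho^2/8+C\eta^2\rho^2$. Elsewhere it is bounded away from $1$ for small $\rho$. It remains to fix a small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(c)]
Let
\[
B=\{(x,t)\in\R^n\times\R:\ |x|^2+(t/k)^{2n-2}=1\}.
\]
Wang and Zhou \cite[Theorem 1.1 and Section 3]{WZ} proved that $\omega_2(B)=2|S^{n-1}|$ for large $k$. The slices of $B\times F$ at height $t$ have area $a(t)\leq a(0)-ct^{2n-2}$, where $2a(0)=\vol(F)\,\omega_2(B)$. We open a neck between nearby slices, as in the catenoid estimate \cite{KMN}. The point is that necks cost less area in higher dimension.

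Let $M=S^{n-1}\times F$, which has dimension $d>2n-2$. Let $U_\beta$, $\beta\in[0,1]$, be the sublevel sets of a Morse function on $M$, with $U_0=\emptyset$ and $U_1=M$ up to null sets. They satisfy $\Per(U_\beta)\leq C\vol(U_\beta)^{(d-1)/d}$. Identify the part $|t|<k$ of $B\times F$ with $M\times(-k,k)$. For $-k\leq t_1\leq t_2\leq k$ and $h=t_2-t_1$, put
\[
\Omega(t_1,t_2)=(M\setminus U_\beta)\times(t_1,t_2),\qquad\beta=\chi(4|t_1|/k)\,\chi(h/h_0).
\]
Here $h_0>0$ is small, and $\chi\colon[0,\infty)\to[0,1]$ is continuous, equal to $1$ on $[0,1]$, and zero on $[2,\infty)$.

The set $\Omega$ is empty on the diagonal $t_1=t_2$, and $\Omega(-k,t)$ is the complement of $\Omega(t,k)$. Collapsing the diagonal and identifying these two edges turns the parameter triangle into $\mathbb{RP}^2$. The loop $t\mapsto\partial\Omega(-k,t)$ sweeps out $B\times F$, and there is no concentration of mass. Hence the boundaries form a $2$-sweepout.

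If $\beta=0$, the perimeter is at most $a(t_1)+a(t_2)$. If $\beta>0$, then $h\leq2h_0$, and Young's inequality gives
\[
\Per(\Omega)\leq a(t_1)+a(t_2)-c\vol(U_\beta)+Ch\Per(U_\beta)\leq a(t_1)+a(t_2)+Ch_0^d .
\]
If $h\leq h_0$ and $|t_1|\leq k/4$, then $\Omega$ is empty. In all other cases $\max\{|t_1|,|t_2|\}\geq h_0/2$, so
\[
\Per(\Omega)\leq2a(0)-ch_0^{2n-2}+Ch_0^d .
\]
Since $d>2n-2$, this is less than $2a(0)$ for small $h_0$.
\end{proof}

\section{Applications}

\subsection{The widths of Berger spheres}
The Hopf map $S^3_\tau\to S^2(\frac12)$ is a Riemannian submersion with geodesic fibers of length $2\pi\tau$, and $\omega_p(S^2(\frac12))=\pi\lfloor\sqrt p\rfloor$ by \cite{CM}. For the fourth width we start from the family of trace-free quadrics used in \cite{BL}, and perturb it along the fibers.

\begin{proof}[Proof of Corollary \ref{E}]
The two-sided bound is Theorem \ref{A} with $n=2$, $r=1$ and $\kappa=0$.

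For the last assertion, regard the Hopf map as a quadratic map $\pi$ from $S^3\subset\mathbb C^2$ to the unit sphere of $\R^3$. Fix a linear injection $A\mapsto(a_1,a_2,a_3)\in\mathbb C^3$ of the five-dimensional space of trace-free symmetric $3\times3$ matrices. For $|A|=1$ and small $t>0$, put
\[
q_A(x)=\langle Ax,x\rangle,\qquad Q_A=\operatorname{Re}(a_1z_1+a_2z_1^2+a_3z_1^3),\qquad F_A=q_A\circ\pi+tQ_A .
\]
The $F_A$ are nonzero polynomials of degree at most $4$ that depend linearly on $A$. So the sets $\{F_A<0\}$ form a $4$-sweepout.

Let $\nu=\nu^H+\nu^V$ be the round unit normal of $\Sigma=\{F_A=0\}$, split into horizontal and vertical parts. Integrating with respect to round area, we have
\begin{equation}\label{split}
\area_{S^3_\tau}(\Sigma)=\int_\Sigma\sqrt{\tau^2|\nu^H|^2+|\nu^V|^2}\leq\tau\int_\Sigma|\nu^H|+\int_\Sigma|\nu^V|\min\Big\{1,\frac{|\nu^V|}{\tau|\nu^H|}\Big\}.
\end{equation}
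We estimate the two terms for $\tau\leq1$, with constants independent of $A$, $t$ and $\tau$.

\smallskip
\emph{The first term.} Crofton's formula for horizontal great circles $\gamma$, with their $U(2)$-invariant probability measure, reads
\[
\int_\Sigma|\nu^H|=\frac{\pi^2}2\int\#(\gamma\cap\Sigma)\,d\gamma .
\]
The constant is determined by the Clifford torus, which has area $2\pi^2$ and meets almost every $\gamma$ four times. For almost every $\gamma$, the restriction $F_A|_\gamma$ is a nonzero trigonometric polynomial of degree at most $4$, so it has at most $8$ zeros. If it has $8$ distinct zeros, then by Rolle's theorem it has exactly one critical point between consecutive zeros, and hence no positive local minimum. We exhibit a set of circles of measure at least $c\sqrt t$ on which $F_A$ has a positive local minimum.

Replacing $A$ by $-A$ if necessary, assume that its eigenvalues satisfy $\lambda_1\geq\lambda_2\geq0>\lambda_3$. Then $c\leq\lambda_1\leq1$. In the corresponding coordinates, consider the great circles
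\[
x_3=\alpha x_1+\beta x_2,\qquad|\alpha|\leq\tfrac14,\quad|\beta|\leq c_1\sqrt t .
\]
They form a set of measure at least $c\,c_1\sqrt t$. If $\lambda_2\geq\lambda_1/4$, then $q_A\geq\lambda_1/8$ on these circles for small $t$, so $F_A>0$ on all their horizontal lifts. Otherwise, on these circles,
\begin{equation}\label{quadric}
q_A=\lambda_2+(\lambda_1-\lambda_2)x_1^2-(\lambda_1+2\lambda_2)x_3^2\geq\lambda_2+\tfrac12\lambda_1x_1^2-3c_1^2t .
\end{equation}

Each circle has two antipodal points with $x_1=0$, and $q_A\leq\lambda_2$ at both. Over one of them $|z_1|^2\geq\frac12$. On that fiber, $Q_A$ is a trigonometric polynomial of degree at most $3$ with mean zero and norm bounded below. So $Q_A\geq2c_0$ on a definite fraction of the fiber, for a uniform constant $c_0>0$.

Let $\gamma$ be the horizontal lift through such a point. Then $Q_A\geq c_0$ on an arc of $\gamma$ of fixed length centered at that point. Choose $c_1$ with $3c_1^2<c_0$. By \eqref{quadric}, $F_A$ is positive on this arc, and for small $t$ it is larger at the endpoints than at the center. So it has a positive local minimum. We conclude that
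\[
\int_\Sigma|\nu^H|\leq4\pi^2-c\sqrt t .
\]

\smallskip
\emph{The second term.} The Jacobian of $\pi|_\Sigma$ is a constant multiple of $|\nu^V|$. Almost every fiber meets $\Sigma$ in at most $6$ points, and $\pi(\Sigma)\subset\{|q_A|\leq Ct\}$. The vertical derivative of $F_A$ is $O(t)$, and its horizontal gradient differs from that of $q_A\circ\pi$ by $O(t)$. Hence the minimum in \eqref{split} is at most $Ct/(\tau|\nabla q_A|)$, and the second term is at most
\[
\frac{Ct}\tau\int_{\{|q_A|\leq Ct\}}\frac1{|\nabla q_A|}.
\]

The last integral is $O(\sqrt t)$. Indeed, any critical point of $q_A$ on its zero set is a nondegenerate saddle. Away from such points the integral is $O(t)$. Near them, the Morse lemma with parameters and compactness in $A$ reduce the claim to the following bound, which is uniform in $\mu$:
\[
\iint_{\{|y|\leq|x|,\ |\mu+xy|\leq Ct\}}\frac{dx\,dy}{|x|}\leq\int_\R\min\Big\{2,\frac{2Ct}{x^2}\Big\}\,dx\leq C'\sqrt t .
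\]

\smallskip
With $t=\eta\tau^2$, inequality \eqref{split} now gives
\[
\omega_4(S^3_\tau)\leq4\pi^2\tau-c\tau\sqrt t+Ct^{3/2}/\tau=4\pi^2\tau-(c\sqrt\eta-C\eta^{3/2})\,\tau^2 .
\]
Fixing a small $\eta$ completes the proof.
\end{proof}

\subsection{Products and higher-dimensional Berger spheres}

\begin{proof}[Proof of Corollary \ref{F}]
The projections $S^n\times F\to S^n$ and $S^{2m+1}\to\mathbb{CP}^m$, $m=2,3$, have totally geodesic fibers. Their bases have positive Ricci curvature and dimension between $3$ and $7$, so Theorem \ref{C} applies. The explicit values follow from $\omega_5(S^3)=\omega_6(S^3)=\omega_7(S^3)=2\pi^2$, proved by Nurser \cite{Nu} using \cite{MN14}.
\end{proof}

When $F$ is a round sphere, the range $p\leq n+1$ of the product formula is contained in \cite[Corollary E]{CG}. For $S^3\times F$ and $p=5,6,7$, that paper gives the upper bound.

\begin{thebibliography}{99}

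\bibitem{BL} M. Batista and A. Lima, \emph{Width comparison under circle collapse and the fourth width of Berger spheres}, arXiv:2612.46783.

\bibitem{BM} P. B\'erard and D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{BB} L. B\'erard-Bergery and J.-P. Bourguignon, \emph{Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. 26 (1982).

\bibitem{CG} J. Chen and P. Gaspar, \emph{Volume spectrum of fiber bundles and the widths of Berger spheres}, arXiv:2505.09548.

\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. IH\'ES 137 (2023).

\bibitem{Dey} A. Dey, \emph{A comparison of the Almgren--Pitts and the Allen--Cahn min-max theory}, Geom. Funct. Anal. 32 (2022).

\bibitem{FG} G. Fang and N. Ghoussoub, \emph{Morse-type information on Palais--Smale sequences obtained by min-max principles}, Comm. Pure Appl. Math. 47 (1994).

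\bibitem{Fu} K. Fukaya, \emph{Collapsing of Riemannian manifolds and eigenvalues of Laplace operator}, Invent. Math. 87 (1987).

\bibitem{GG} P. Gaspar and M. Guaraco, \emph{The Allen--Cahn equation on closed manifolds}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{GHKR} J. A. Griepentrog, W. H\"oppner, H.-C. Kaiser and J. Rehberg, \emph{A bi-Lipschitz continuous, volume preserving map from the unit ball onto a cube}, Note Mat. 28 (2008).

\bibitem{Gr} M. Gromov, \emph{Dimension, non-linear spectra and width}, Lecture Notes in Math. 1317, Springer, 1988.

\bibitem{Gu} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. 18 (2009).

\bibitem{KMN} D. Ketover, F. C. Marques and A. Neves, \emph{The catenoid estimate and its geometric applications}, J. Differential Geom. 115 (2020).

\bibitem{Li} Y. Li, \emph{An improved Morse index bound of min-max minimal hypersurfaces}, Calc. Var. Partial Differential Equations 62 (2023).

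\bibitem{LMN} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018).

\bibitem{MN14} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014).

\bibitem{MN17} F. C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017).

\bibitem{MHH} F. Morgan, S. Howe and N. Harman, \emph{Steiner and Schwarz symmetrization in warped products and fiber bundles with density}, Rev. Mat. Iberoam. 27 (2011).

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

\bibitem{Nu} C. Nurser, \emph{Low min-max widths of the round three-sphere}, Ph.D. thesis, Imperial College London, 2016.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).

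\bibitem{Sh} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017).

\bibitem{So} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023).

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998).

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988).

\bibitem{Su} C. Sung, \emph{On the eigenvalues of the Laplacian on fibred manifolds}, arXiv:2408.07880.

\bibitem{Wa} Z. Wang, \emph{Conformal upper bounds for the volume spectrum}, Geom. Funct. Anal. 31 (2021).

\bibitem{WZ} Z. Wang and X. Zhou, \emph{Min-max minimal hypersurfaces with higher multiplicity}, arXiv:2201.06154.

\bibitem{Wh1} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017).

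\bibitem{Wh2} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010).

\bibitem{Wi} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014).

\end{thebibliography}

\end{document}
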